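\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\C}{\mathcal{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eproof}{\hfill$\Box$\medskip}

\title{Minimum-energy broadcast in random-grid ad-hoc networks:\\
the constant $1/\pi$ and the second-order term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\textsc{Min Energy Broadcast} asks for transmission ranges of least total
square that let a source reach every node of a network. In a \emph{random
grid}, each point of a $\sqrt n\times\sqrt n$ grid is a node independently,
with a probability that may depend on the point and is at least $p$. The best
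known bounds on the optimum were $(1-\epsilon)n/\pi$, when the smallest positive
range $l$ is at least of order $1/(\epsilon p)$, and $1.1204\,n/\pi$.

For $C_0/\sqrt p\le l\le\sqrt n$, with $C_0$ an absolute constant, we prove
that with high probability the optimum is $n/\pi+\Theta(\Phi)$. Here $\Phi$ is
the least $L^1$ error in approximating the square by disks of radius at least
$l$, and it does not depend on the node probabilities. We show that $\Phi$ is
$\Omega(n^{9/16}l^{7/8})$ and $O(n^{0.653}l^{0.694})$. When $p$ is close to $1$,
the same holds with unrestricted ranges. For the complete grid, this raises the
lower bound from $n/\pi-O(\sqrt n)$ to $n/\pi+\Omega(n^{9/16})$.

Finally, we give a distributed protocol of total energy $(1+o(1))n/\pi$.
\end{abstract}

\section{Introduction}

\paragraph{Broadcasting in ad-hoc networks}
A wireless node with range $r$ reaches all nodes within distance $r$ and spends
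energy $r^2$. In \textsc{Min Energy Broadcast} we are given a planar set $S$ of
nodes and a source $s\in S$. A range assignment is \emph{feasible} if a message
from $s$ can be relayed to every node, and its \emph{cost} is the sum of the
squared ranges. Minimizing the cost is NP-hard \cite{CCPRV}. The minimum spanning
tree heuristic \cite{WNE} has worst-case ratio $6$ \cite{Amb}, and a ratio close
to $4$ is achieved in \cite{CFM}.

Much more is known on the complete $\sqrt n\times\sqrt n$ grid. Calamoneri et
al.\ \cite{CCDLMS} located the optimum between $n/\pi-O(\sqrt n)$ and about
$1.01\,n/\pi$. Murata and Matsubayashi \cite{MM} studied rectangular grids. For
the square grid, their bounds are $n/\pi-O(\sqrt n)$ and $n/\pi+O(n^{0.66})$.

Random grids were studied by Calamoneri, Clementi, Monti, Rossi and Silvestri
\cite{CCMRS}, for node probabilities in a fixed interval $[p,p']\subset(0,1)$.
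Their main theorem applies when all positive ranges are at least of order
$1/(\epsilon p)$. It says that, with high probability (w.h.p.), even covering the
nodes costs $(1-\epsilon)n/\pi$. They construct a feasible assignment of cost
$1.1204\,n/\pi$ with $O(\log n)$ ranges, the smallest being
$\Theta(\sqrt{\log n})$, and a distributed protocol of energy $8n$. They leave
open whether broadcasting costs only negligibly more than covering. We know of no
later improvement of these bounds.

\paragraph{Our results}
Let $\opt(S,l)$ be the least cost of a feasible assignment whose positive ranges
are all at least $l$. On a grid, $l=1$ is the unrestricted problem. For a square
$Q$ of area $n$, define
\[
\Phi=\Phi(n,l)=\inf_{\C}\int_{\mathbb R^2}\Big|\sum_{D\in\C}\mathbf 1_D-\mathbf 1_Q\Big|,
\]
where $\C$ runs over finite families of disks of radius at least $l$. Let
$\alpha=1.305686\ldots$ be the dimension of the Apollonian gasket \cite{VW}.

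\begin{theorem}\label{main}
There are absolute constants $c,C,C_0>0$ and $p_0<1$ with the following property.
Let $S$ be a random grid with node probabilities in $[p,1]$, let
$1\le l\le\sqrt n$, and suppose that
\[
\text{\rm(a)}\quad l\ge C_0/\sqrt p\qquad\text{or}\qquad\text{\rm(b)}\quad p\ge p_0 .
\]
Then, with probability $1-O((pn)^{-1/8})$,
\[
\frac n\pi+c\,\Phi\ \le\ \opt(S,l)\ \le\ \frac n\pi+C\,\Phi .
\]
In case {\rm(a)}, the same bounds hold for the cheapest cover of $S$ by disks of
radius at least $l$. Moreover,
\[
c\,n^{9/16}\,l^{7/8}\ \le\ \Phi\ \le\ C\,n^{\alpha/2}\,l^{2-\alpha}.
\]
\end{theorem}

\noindent\textbf{1)} The lower bound removes $\epsilon$ from the theorem of
\cite{CCMRS}. One constant minimum range now serves for every $\epsilon$, and the
cost even exceeds $n/\pi$ by a power of $n$. Case (b) contains the complete grid
with unrestricted ranges. There we obtain $n/\pi+\Omega(n^{9/16})$, so the
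second-order term is positive and of larger order than the side of the grid.

The encoding argument of \cite{CCMRS} is replaced by a Peierls argument from
percolation theory and a geometric inequality. That inequality is in the spirit of
Larman's theorem \cite{Lar} that the residual set of a disk packing of a square has
dimension at least $1.03$. We need a finite version that allows overlaps, and we
prove it from scratch. In case (b) we also pay for the excess of lattice points in
a disk by its overlap with the path from the source, an idea from
\cite{CCDLMS,MM}.

\medskip\noindent\textbf{2)} The upper bound lowers the constant $1.1204$ to $1$.
For fixed $p$ and $C_0/\sqrt p\le l=o(\sqrt n)$, both covering and broadcasting
cost $(1+o(1))n/\pi$, which answers the question of \cite{CCMRS}. An assignment of
cost $n/\pi+O(n^{\alpha/2}l^{2-\alpha})$ can be found in $O(n\log n)$ time. We use
Apollonian packings joined by chains of short transmissions, as was done for
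complete grids in \cite{CCDLMS,MM}, and we move centers to nearby nodes as in
\cite{CCMRS}. The new point is that any family of disks can be turned into a
broadcast at a price proportional to its $L^1$ error, even for constant $l$.

\medskip\noindent\textbf{3)} With the ranges allowed in \cite{CCMRS}, namely
$O(\log n)$ values starting from $\Theta(\sqrt{\log n})$, we give a distributed
protocol of total energy $(1+o(1))n/\pi$.

\medskip
Two questions are not settled here. First, for constant $l$ we only place $\Phi$
between $n^{0.5625}$ and $n^{0.6529}$. This gap is purely geometric, and it is
related to the old question of whether the Apollonian packing has the least
exponent among disk packings \cite{Wil}. Second, for fixed $p<p_0$ and
$l<C_0/\sqrt p$, we prove only the upper bound $n/\pi+O(n^{0.653})$. The constants
$C_0$ and $p_0$ are not optimized.

\paragraph{Paper's organization}
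The lower bounds are in Section~\ref{sec:low}. Section~\ref{sec:up} contains the
matching construction and completes the proof of Theorem~\ref{main}.
Section~\ref{sec:dist} treats the protocol.

\subsection{Preliminaries}

Put $N=\sqrt n$, $R=\{1,\dots,N\}^2$ and $Q=[\frac12,N+\frac12]^2$. Each $i\in R$
belongs to $S$ independently with probability $p_i\in[p,1]$. The source $s$ is a
prescribed point with $p_s=1$, and it always has a positive range. All implied
constants are absolute. We write $|\cdot|$ for area, $\#$ for cardinality, and
$B(c,r)$ for a closed disk.

An \emph{$l$-family} is a finite family $\C$ of disks of radius at least $l$. It is
an \emph{$l$-cover} if its union contains $S$. Centers are arbitrary, so every
$l$-cover in the sense of \cite{CCMRS} is included, and so is every feasible
assignment with positive ranges at least $l$. With sums taken over the radii in
$\C$, set
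\[
\cost=\sum r^2,\qquad P=\sum r,\qquad U=Q\setminus\bigcup_{D\in\C}D,\qquad
w=\int\Big(\sum_{D\in\C}\mathbf 1_D-\mathbf 1_Q\Big)_+,\qquad\Delta=|U|+w .
\]
Thus $\Phi=\inf\Delta(\C)$, the empty family gives $\Phi\le n$, and
\begin{equation}\label{identity}
\pi\,\cost-n=w-|U|=\Delta-2|U| .
\end{equation}

Call $\C$ \emph{reduced} if $B(c,r/2)\subseteq Q$ for every $B(c,r)\in\C$ and no
disk contains the center of another. In a reduced family all radii are at most $N$
and the disks $B(c,r/2)$ are disjoint. Hence $\pi\,\cost\le4n$ and $\Delta\le5n$.

\begin{fact}\label{prune}
Every $l$-family $\C$ has a reduced subfamily $\C'$ with
$\Delta(\C')\le9\Delta(\C)$ and $lP(\C)\le lP(\C')+3\Delta(\C)$.
\end{fact}

\begin{proof}
List the disks $D_j=B(c_j,r_j)$ by nonincreasing radius. Then
\[
w=\sum_j\big|D_j\cap(Q^c\cup D_1\cup\dots\cup D_{j-1})\big| .
\]
Discard $D_j$ if some $x\in B(c_j,r_j/2)$ lies outside $Q$, or if $c_j$ lies in an
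earlier disk. In the first case, at least half of $B(x,r_j/2)\subseteq D_j$ is
outside $Q$. In the second, $D_j$ shares a disk of radius $r_j/2$ with an earlier
disk. So the discarded disks have total area at most $8w$, which gives both
inequalities. The remaining family is reduced.
\end{proof}

We often divide $Q$ into equal closed square \emph{cells} of side $b$. Two cells are
\emph{neighbors} if they intersect, and connectivity of sets of cells refers to this
relation. A cell is \emph{empty} if its interior contains no node. These events are
independent.

\section{The lower bound}\label{sec:low}

\begin{theorem}\label{cover}
There is a constant $C_0$ such that, for $C_0/\sqrt p\le l\le N$ and every $x\ge0$,
\[
\Pr\big[\,S\text{ has an $l$-cover with }\pi\,\cost\le n+\Phi/2-x\,\big]
\ \le\ 2^{\,1-p(\Phi+x)/400}.
\]
\end{theorem}

In particular, a cover of cost at most $(1-\epsilon)n/\pi$ exists with probability at
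most $2^{1-\epsilon pn/400}$, for every $\epsilon>0$. The condition on $l$ is best
possible up to the value of $C_0$. Indeed, if every node probability is $p$, a disk
of radius $l$ at each node gives a cover of cost about $pl^2n$. For broadcasting in
dense grids, no such condition is needed.

\begin{theorem}\label{dense}
There are constants $p_0<1$, $c>0$ and $n_0$ such that, for $p\ge p_0$, $n\ge n_0$
and $1\le l\le N$, we have $\opt(S,l)\ge n/\pi+c\,\Phi$ with probability at least
$1-2^{1-N}$.
\end{theorem}

Both proofs rest on the next three lemmas.

\begin{lemma}\label{geom}
If $0<l\le N$, every $l$-family satisfies
\[
lP=O(\Delta)\qquad\text{and}\qquad lN\le N^{9/8}l^{7/8}=O(\Delta).
\]
\end{lemma}

\begin{lemma}\label{skeleton}
There is a constant $C_1\ge1$ with the following property. Let $\C$ be an $l$-family,
and divide $Q$ into cells of side $b\le l$. Then there is a connected set $A$ of cells
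such that:
\begin{enumerate}
\item[\rm(i)] $A$ includes every cell meeting $U\cup\partial Q\cup\{s\}$ and, if $\C$
is reduced, every cell containing a center;
\item[\rm(ii)] all but at most $C_1(P+N)/b$ cells of $A$ are contained in $U$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{animal}
Let $0<\beta\le1/2$ and $m_0>0$, and suppose that each cell is empty with probability
at most $2^{-8/\beta}$. Except with probability $2^{1-m_0}$, every connected set of
$m\ge m_0$ cells that includes the lower left cell has fewer than $\beta m$ empty
cells.
\end{lemma}

The idea is as follows. By \eqref{identity}, a cover can be cheap only if it leaves a
large area $|U|$ uncovered. Lemmas~\ref{skeleton} and~\ref{animal} show that a random
grid allows only $|U|=O((P+N)/\sqrt p)$. On the other hand, disks of radius at least
$l$ fit together badly, and Lemma~\ref{geom} shows that they force
$\Delta=\Omega(l(P+N))$. Once $l\sqrt p$ is a large constant, the loss outweighs the
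gain.

\paragraph{Proof of Lemma \ref{geom}}
By Fact~\ref{prune}, we may assume that the family is reduced. The main task is to
prove, for an absolute constant $K\ge1$ and $0<t\le N$, that every reduced $t$-family
$\C$ satisfies
\begin{equation}\label{onescale}
\frac12\sum\frac{r^2t}{r+t}\ \le\ |U|+Kw .
\end{equation}
We do this in steps a)--c), and then average over $t$ in step d).

\medskip\noindent\textbf{a) Periodic extension.}
Rescale so that $t=1$. Let $\tilde\C$ consist of all translates of the disks of $\C$ by
$N\mathbb Z^2$. Their centers are distinct, since the centers in $\C$ are interior to
$Q$. Put $h=(\sum_{D\in\tilde\C}\mathbf 1_D-1)_+$. The function inside the brackets is
almost everywhere the sum of the translates of
$\sum_{D\in\C}\mathbf 1_D-\mathbf 1_Q$, so $\int_Qh\le w$. The area per period not
covered by $\tilde\C$ is at most $|U|$.

We claim that any point $x$ is within distance $1$ of at most $M=36\cdot58$ disks of
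$\tilde\C$. At most $36$ translates of $\C$ are relevant, so consider one of them. Its
centers are more than $1$ apart, so at most $49$ of them lie in $B(x,3)$. Suppose that
$B(c,r)$ is within distance $1$ of $x$, and that another center $c'$ satisfies
$3<|c'-x|\le|c-x|$. If the angle $cxc'$ were at most $2/3$, we would have
\[
|c-c'|\le|c-x|-|c'-x|+\tfrac23|c'-x|\le r,
\]
which is impossible in a reduced family. Hence at most $9$ relevant centers lie outside
$B(x,3)$, and the claim follows. Writing $I_D=\int_{B(c,r+1)}h$ for $D=B(c,r)$, we get
\begin{equation}\label{sumI}
\sum_{D\in\C}I_D\le Mw .
\end{equation}

\noindent\textbf{b) Comparing arcs.}
Fix $D=B(c,r)\in\C$, and set
\[
\gamma=\frac1{300},\qquad\kappa=\frac{4(r+1)}r\in(4,8],\qquad u_0=\frac1\kappa-\frac\gamma2 .
\]
Fix $u\in(0,u_0]$ and put $\lambda=\kappa(u+\gamma/2)\le1$. For another disk
$D'=B(c',\rho)\in\tilde\C$, write $d=|c-c'|$ and $g=d-r-\rho$.

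By the law of cosines, the circle of radius $\tau$ about $c$ meets $B(c',\varrho)$ in an
arc of angle
\[
\theta(\sigma)=4\arcsin\sqrt{\min(1,\sigma_+)},\qquad\text{where }
\sigma=\frac{\varrho^2-(d-\tau)^2}{4\tau d}.
\]
The choices $(\tau,\varrho)=(r+u,\rho+u)$ and $(\tau,\varrho)=(r+y,\rho)$ give,
respectively,
\[
\sigma=\frac{(2u-g)(2\rho+g)}{4(r+u)d},\qquad
\sigma_y=\frac{(y-g)(2\rho+g-y)}{4(r+y)d}.
\]
We bound $\theta(\sigma)$ in terms of $\theta(\sigma_y)$. We may assume that $\sigma>0$,
that is, $-2\rho<g<2u$.

\emph{Case $g\ge-\gamma$.} Take any $y\in[1-2\gamma,1]$. Since $2u<1/2<y$ and $\rho\ge1$,
\[
\frac\sigma{\sigma_y}
=\frac{2u-g}{y-g}\cdot\frac{2\rho+g}{2\rho+g-y}\cdot\frac{r+y}{r+u}
\le\frac{2u+\gamma}{y+\gamma}\cdot\frac{2-\gamma}{2-\gamma-y}\cdot\frac{r+1}r\le\lambda .
\]
The last step uses $(y+\gamma)(2-\gamma-y)\ge1-\gamma^2\ge(2-\gamma)/2$. Also
$\sigma_y<1$, because $c\notin D'$. Convexity of $\arcsin$ now gives
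$\theta(\sigma)\le\sqrt\lambda\,\theta(\sigma_y)$.

\emph{Case $g<-\gamma$.} Take any $y\in[-\gamma/2,0]$. The second and third factors of
$\sigma/\sigma_y$ are at most $1$, so
\[
\frac{\sigma}{\sigma_y}\le\frac{2u+|g|}{|g|/2}\le2+\frac1\gamma=302 .
\]
Since $z\le\arcsin z\le\pi z/2$ on $[0,1]$, we get $\theta(\sigma)\le28\,\theta(\sigma_y)$.

\medskip\noindent\textbf{c) The uncovered area next to a disk.}
Let $H(y)=\int_0^{2\pi}h(c+(r+y)e^{i\varphi})\,d\varphi$. The sum of $\theta(\sigma_y)$ over
all $D'\ne D$ is at most $2\pi+H(y)$ when $y>0$, and it equals $H(y)$ when $y\le0$. We have
$\int_{-\gamma/2}^1(r+y)H(y)\,dy\le I_D$. So each of the two intervals in step b) contains a
value $y$ with $H(y)=O(I_D/r)$. Using these values,
\[
\sum_{D'\ne D}\theta(\sigma)\le2\pi\sqrt\lambda+K_1I_D/r
\]
for an absolute constant $K_1$.

Let $V_D$ be the set of points $x$ with $0<\dist(x,D)<\dist(x,D')$ for all other
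$D'\in\tilde\C$. A point of the circle of radius $r+u$ about $c$ belongs to $V_D$ unless it
lies in some $B(c',\rho+u)$. Integrating over $u$ gives
\begin{align*}
|V_D|&\ge2\pi r\int_0^{u_0}\Big(1-\sqrt{\kappa(u+\gamma/2)}\Big)du-K_1I_D
\ \ge\ 2\pi r\Big(\frac1{3\kappa}-\frac\gamma2\Big)-K_1I_D\\
&\ge\frac\pi6(1-12\gamma)\frac{r^2}{r+1}-K_1I_D
\ \ge\ \frac12\cdot\frac{r^2}{r+1}-K_1I_D .
\end{align*}
The sets $V_D$ for $D\in\C$ and all their translates by $N\mathbb Z^2$ are pairwise disjoint
and are not covered by $\tilde\C$. Hence $\sum_{D\in\C}|V_D|\le|U|$. Together with
\eqref{sumI}, this proves \eqref{onescale}.

\medskip\noindent\textbf{d) Averaging over scales.}
Let $\C$ be a reduced $l$-family. Taking $t=l$ in \eqref{onescale} gives $lP\le4K\Delta$,
which is the first assertion.

For $l\le t\le N$, apply \eqref{onescale} to the disks of radius at least $t$. Deleting the
other disks does not increase $w$, and it increases $|U|$ by at most their total area. Thus
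\[
\frac12\sum_{r\ge t}\frac{r^2t}{r+t}\le K\Delta+\pi\sum_{r<t}r^2 .
\]
Multiply by $t^{-15/8}$ and integrate over $[l,N]$. On the left we use
\[
\int_l^r\frac{r^2t^{-7/8}}{r+t}\,dt\ \ge\ r^{9/8}\int_0^1\frac{z^{-7/8}}{1+z}\,dz-8rl^{1/8}
\ \ge\ (8-\ln2)\,r^{9/8}-8rl^{1/8}.
\]
The result is
\[
3.65\sum r^{9/8}-4l^{1/8}P\ \le\ \frac87K\Delta\,l^{-7/8}
+\frac{8\pi}7\sum r^{9/8}-\frac87N^{-7/8}\pi\,\cost .
\]
Since $8\pi/7<3.6$, the sums of $r^{9/8}$ may be dropped. Using $lP\le4K\Delta$, we obtain
$N^{-7/8}\pi\,\cost\le15K\Delta\,l^{-7/8}$. Finally $N^2\le\pi\,\cost+\Delta$ by
\eqref{identity}, so $N^{9/8}l^{7/8}\le(15K+1)\Delta$.
\eproof

\paragraph{Proof of Lemma \ref{skeleton}}
Delete disks one at a time until none is contained in another. This does not change $U$, and
it leaves a reduced family intact. Now any two intersecting disks have intersecting boundary
circles. So, for each component $Z$ of the union of the disks, the circles of its disks form
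a path-connected set containing $\partial Z$.

Let $W$ be the union of $U$, $\partial Q$, and the parts of the circles lying in $Q$. From any
point of $W$, follow a ray. Whenever it meets a component $Z$, travel along the circles of $Z$
to the last point of $Z$ on the ray, and then continue. Until it first meets $\partial Q$, this
path stays in $W$. Hence $W$ is path-connected.

Add to $W$ a horizontal segment from $s$ to $\partial Q$. For each center in $Q$, also add a
horizontal segment running from it until it meets its circle or $\partial Q$. Let $A$ be the set
of cells meeting the resulting path-connected set. Then $A$ is connected and satisfies (i).

A curve of length $\ell$ meets $O(\ell/b+1)$ cells, and all radii are at least $b$. So the
circles, the segments and $\partial Q$ together meet $O((P+N)/b)$ cells. Every other cell of $A$
meets $U$ and no circle, so it is contained in $U$.
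\eproof

\paragraph{Proof of Lemma \ref{animal}}
A connected set of $m$ cells including the lower left cell is traced by a walk of fewer than $2m$
steps around a spanning tree. So there are at most $8^{2m}$ such sets. Each has at least $\beta m$
empty cells with probability at most $2^m2^{-8m}$. The total is at most
$\sum_{m\ge m_0}2^{-m}\le2^{1-m_0}$.
\eproof

\paragraph{Proof of Theorem \ref{cover}}
Take $C_0\ge10$ and use cells of side $b=N/\lfloor N\sqrt p/5\rfloor$. Then
$5/\sqrt p\le b\le10/\sqrt p\le l$. The interior of a cell contains at least $(b-1)^2\ge16/p$ grid
points, so the cell is empty with probability at most $e^{-16}<2^{-16}$.

Suppose that an $l$-cover has $\pi\,\cost\le n+\Phi/2-x$. By \eqref{identity} and $\Phi\le\Delta$,
\[
|U|\ge\Delta/4+x/2\ge(\Phi+x)/4 .
\]
The set $A$ of Lemma~\ref{skeleton} therefore has $\#A\ge|U|/b^2\ge p(\Phi+x)/400$. By
Lemma~\ref{geom}, the number of its cells not contained in $U$ is at most
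\[
\frac{C_1(P+N)}b=O\Big(\frac\Delta{lb}\Big)=O\Big(\frac{|U|}{lb}\Big)=O\Big(\frac bl\Big)\,\#A .
\]
Since $b/l\le10/C_0$, this is at most $\#A/2$ when $C_0$ is large enough. Cells contained in $U$ are
empty, so at least half the cells of $A$ are empty. The theorem follows from Lemma~\ref{animal} with
$\beta=1/2$.
\eproof

For Theorem~\ref{dense} we need one more lemma. It says that a transmission gains fewer lattice points
than its area, by a margin proportional to its range.

\begin{lemma}\label{chain}
Let $u_0,\dots,u_k\in\mathbb Z^2$, and let $Z=\bigcup_{j<k}B(u_j,r_j)$, where
$r_j\ge\max(1,|u_{j+1}-u_j|)$. If $1\le r<|u_0-u_k|$, then $B(u_k,r)\setminus Z$ contains at most
$\pi r^2-r/50$ lattice points.
\end{lemma}

\paragraph{Proof of Lemma \ref{chain}}
Assume that $u_k=0$. Put $m=\lfloor r\rfloor$ and $G(r)=\#(B(0,r)\cap\mathbb Z^2)$.

\medskip\noindent\textbf{a) Points already covered.}
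The \emph{cross} of a lattice point consists of the point and its four nearest neighbors. Its
\emph{block} is the $3\times3$ array centered at it. We go from $u_j$ to $u_{j+1}$ by diagonal steps and
then straight steps. Up to symmetry, the positions relative to $u_j$ are
\[
(0,0),(1,1),\dots,(a',a'),(a'+1,a'),\dots,(a,a'),\qquad a\ge a'\ge0 .
\]
The disk $B(u_j,r_j)$ contains the block of each point from which a diagonal step starts. It also contains
the cross of each point $(i,a')$ from which a straight step starts, because
$i^2+(a'+1)^2\le(i+1)^2+a'^2$ for $i\ge a'$. Concatenate these walks and stop at the first visit to $0$.

Call $|z_1|+|z_2|$ the \emph{level} of $z$. For $2\le j\le m$, some step goes from level at least $j$ to
level less than $j$. If it ends at level $j-1$, the cross of its endpoint lies in $Z$ and contains two points
of level $j$. Otherwise it is a diagonal step starting at level $j$, and the block of its starting point
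contains two points of level $j$.

Up to symmetry, the last step starts at $(1,0)$ or $(1,1)$, so $Z$ also contains $(0,0)$ and $(1,0)$. Thus
$Z\cap B(0,r)$ contains at least $2m$ lattice points.

We record two further bounds. If $r\ge\sqrt2$, the cross of $(1,0)$ or the block of $(1,1)$ supplies at least
$4$ points. If $r\ge\sqrt5$, there are at least $6$. Indeed, the block of $(1,1)$ supplies $8$. The cross of
$(1,0)$ supplies $5$, and the cross of the point preceding $(1,0)$ on the walk contains one of $(0,\pm1)$,
$(2,\pm1)$.

\medskip\noindent\textbf{b) The case $r<7$.}
Let $j$ be the largest sum of two squares not exceeding $r^2$. Then $G(r)=G(\sqrt j)$ and
$m=\lfloor\sqrt j\rfloor$. The table lists every possible $j$, together with the number $E$ of points left after
subtracting the bounds of step a).
\begin{center}\small
\begin{tabular}{c|rrrrrrrrrrr}
$j$&1&2&4&5&8&9&10&13&16&17&18\\
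$G$&5&9&13&21&25&29&37&45&49&57&61\\
$E$&3&5&9&15&21&23&31&39&41&49&53\\ \hline
$j$&20&25&26&29&32&34&36&37&40&41&45\\
$G$&69&81&89&97&101&109&113&121&129&137&145\\
$E$&61&71&79&87&91&99&101&109&117&125&133
\end{tabular}
\end{center}
In every case $E\le3.1j\le\pi r^2-r/50$.

\medskip\noindent\textbf{c) The case $r\ge7$.}
Consider the convex hull of the lattice points in $B(0,r)$. For an edge $e$, let $\ell_e$ be its length and let
$q_e$ be the length of the primitive lattice vector along it.

The outward perpendicular half-strips over the edges have disjoint interiors. The one over $e$ meets the disk in
area at least $\ell_e^3/(12r)$, because the height of the circle above $e$ is nonnegative and has second derivative
at most $-1/r$. Pick's formula and $\sum\ell_e\le2\pi r$ give
\[
G(r)\le\pi r^2+1+\sum_e\Big(\frac{\ell_e}{2q_e}-\frac{\ell_e^3}{12r}\Big)
\le\pi r^2+1+\frac{\pi r}{\sqrt{10}}+\sum_e\Big(a_e\ell_e-\frac{\ell_e^3}{12r}\Big),
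\]
where $a_e=\frac1{2q_e}-\frac1{2\sqrt{10}}$.

We have $a_e>0$ only when $q_e^2$ is $1$, $2$ or $5$, and there are at most $4$, $4$ and $8$ such edges. Each
contributes at most $\frac43a_e^{3/2}\sqrt r$. The three values of $a_e^{3/2}$ are below $0.2$, $0.0865$ and
$0.0168$. Therefore
\[
G(r)\le\pi r^2+r+1.71\sqrt r+1 .
\]
For $x=m+1\ge8$ we have $2m=2x-2\ge1.02x+1.71\sqrt x+1$. Since $r<x$, it follows that $G(r)-2m\le\pi r^2-r/50$.
\eproof

\paragraph{Proof of Theorem \ref{dense}}
Use cells of side $1$, so that a cell is empty exactly when its grid point is not a node. Put $\beta=1/(200C_1)$ and
$p_0=1-2^{-8/\beta}$. With probability at least $1-2^{1-N}$, the conclusion of Lemma~\ref{animal} holds with $m_0=N$.
Assume that it does.

Take a feasible assignment with positive ranges at least $l$, let $\C$ be its family of disks, and put
$X=\pi\,\cost-n$. If some range exceeds $2N$, then $X>n\ge\Phi$. So assume that no range does.

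Order the transmitting nodes, starting with $s$, so that each later one lies in the disk of an earlier one. Before them,
place auxiliary unit disks centered at $s-(4N,0),\dots,s-(1,0)$. These contain at most $20N$ lattice points. Every
transmitting node now ends a chain of earlier disks that starts more than $2N$ away from it. By Lemma~\ref{chain}, the
family $\C$ covers at most
\[
\pi\,\cost-P/50+20N
\]
lattice points.

Next take the set $A$ of Lemma~\ref{skeleton}. It has at least $N$ cells, so fewer than $\beta\,\#A$ of them are empty.
Cells contained in $U$ are empty, and hence
\[
|U|\le\#A\le2C_1(P+N).
\]
Each uncovered point of $R$ is the center of an empty cell of $A$. So there are at most $\beta\,\#A\le(P+N)/100$ such
points.

Comparing the two counts gives $X\ge P/100-21N$. By \eqref{identity},
\[
\Delta=X+2|U|\le X+4C_1(P+N)\le(1+400C_1)X+O(N).
\]
Lemma~\ref{geom} gives $\Delta=\Omega(N^{9/8})$, so the term $O(N)$ is at most $\Delta/2$ for $n\ge n_0$. Thus
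$X=\Omega(\Delta)=\Omega(\Phi)$.
\eproof

\section{An asymptotically optimal solution}\label{sec:up}

We first construct a family with small $\Delta$. We then show how to turn any reduced family into a broadcast.

\paragraph{The disk packing construction}
A \emph{curvilinear triangle} is a bounded gap between three mutually tangent circles, one of which may be a line. Its
\emph{Apollonian packing} is obtained by inscribing the disk tangent to all three sides and recursing in the three new
gaps. The uncovered set has area zero. We use the following theorem of Oh and Shah \cite{OS} (see also \cite[\S1]{Oh}):
in a fixed curvilinear triangle, the number of disks of radius at least $t$ is asymptotic to a constant times
$t^{-\alpha}$ as $t\to0$.

Inscribe a disk in $Q$. Towards each corner, add an infinite chain of disks, each tangent to the previous disk and to the
two sides of that corner. The radii decrease by the factor $q=3-2\sqrt2$. Up to a null set, what remains consists of eight
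copies of one curvilinear triangle at each scale $q^jN$, $j\ge0$. Give each copy its Apollonian packing. Let $\A_t$
consist of all the disks obtained that have radius at least $t$.

\begin{lemma}\label{apollo}
For $0<t\le N$, the family $\A_t$ is reduced, has $O((N/t)^\alpha)$ disks, and satisfies
$\Delta(\A_t)=O(N^\alpha t^{2-\alpha})$.
\end{lemma}

\begin{proof}
The disks lie in $Q$ and have disjoint interiors, so the family is reduced and $w=0$. The chains contribute
$O(1+\log(N/t))$ disks, and the triangles contribute $\sum_jO((q^jN/t)^\alpha)$. Finally, $|U|$ is the total area of the
disks of radius less than $t$. This is at most
\[
\sum_{i\ge0}\pi(2^{-i}t)^2\,O\big((2^{i+1}N/t)^\alpha\big)=O(N^\alpha t^{2-\alpha}).\qedhere
\]
\end{proof}

\paragraph{From packing to broadcasting}
Let $1\le l\le N$, and let $\C$ be a reduced $l$-family that does not depend on $S$. Use cells of side
$b=N/\lceil N/l\rceil\in[l/2,l]$, and take the set $A$ of Lemma~\ref{skeleton}. By Lemma~\ref{geom},
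\begin{equation}\label{sizes}
l^2\,\#\C\le lP=O(\Delta),\qquad l^2\,\#A=O\big(|U|+l(P+N)\big)=O(\Delta).
\end{equation}
For $x\in Q$, let $v(x)$ be a node nearest to $x$, and let $\xi(x)=|x-v(x)|$. Write $x_a$ for the center of a cell $a$.

\medskip\noindent\textbf{Algorithm \textsc{pack-alg}.}
\begin{description}
\item[a.] The source requests range $2l$.
\item[b.] For each $a\in A$, the node $v(x_a)$ requests range $2\xi(x_a)+3l$.
\item[c.] For each $B(c,r)\in\C$, the node $v(c)$ requests range $r+\xi(c)$.
\item[d.] Each node receives its largest request, rounded up to a multiple of $l$. A node with no request receives
range $0$.
\end{description}

\begin{theorem}\label{upper}
Algorithm \textsc{pack-alg} always returns a feasible assignment. If $pl^2\ge1/2$, its cost is at most
$n/\pi+O(\Delta(\C))$ with probability $1-O((pn)^{-1/8})$.
\end{theorem}

For constant $l$, many cells are empty. The next lemma shows that crossing them is cheap on average.

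\begin{lemma}\label{variance}
Suppose that $pl^2\ge1/2$. Let $x_1,x_2,\ldots\in Q$ be at least $l/2$ apart, let $\omega_i\ge0$, and let $j\in\{1,2\}$.
Then $Y=\sum_i\omega_i\,\xi(x_i)^j$ has mean $O(p^{-j/2}\sum\omega_i)$ and variance $O(p^{-j}\sum\omega_i^2)$.
\end{lemma}

\begin{proof}
For $x\in Q$ and $\sqrt2\le z\le\sqrt2N$, the set $B(x,z)\cap Q$ contains an axis-parallel square of side $z/\sqrt2$, and
hence at least $z^2/8$ grid points. Also $\xi(x)\le\sqrt2N$, because $s\in S$. Thus, for all $z\ge0$,
\[
\Pr[\xi(x)>z]\le2e^{-pz^2/8}.
\]
So $\|\xi(x)^j\|_4=O(p^{-j/2})$, which bounds the mean.

Let $|x-x'|=d>0$. The variables $\min(\xi(x),d/2)$ and $\min(\xi(x'),d/2)$ depend on disjoint open disks, so they are
independent. By the Cauchy--Schwarz inequality, this truncation changes $\xi(x)^j$ in $L^2$ norm by at most
\[
\|\xi(x)^j\|_4\,\Pr[\xi(x)>d/2]^{1/4}=O\big(p^{-j/2}e^{-pd^2/128}\big).
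\]
Hence the covariance of $\xi(x)^j$ and $\xi(x')^j$ is $O(p^{-j}e^{-pd^2/128})$. The separation and $pl^2\ge1/2$ give
$\sum_{i'}e^{-p|x_i-x_{i'}|^2/128}=O(1)$ for each $i$. Now use $2\omega_i\omega_{i'}\le\omega_i^2+\omega_{i'}^2$.
\end{proof}

\paragraph{Proof of Theorem \ref{upper}}
The function $\xi$ is $1$-Lipschitz. So, if $a\in A$ and $x\in Q$ satisfies $|x-x_a|\le\sqrt2b$, then
\[
|v(x_a)-v(x)|\le\xi(x_a)+\sqrt2b+\xi(x)\le2\xi(x_a)+3l .
\]
Thus $v(x_a)$ reaches $v(x_{a'})$ for each neighbor $a'$ of $a$. It also reaches $v(c)$ for each center $c\in a$, and every
node in $a$.

If $s\in a$, then $|s-v(x_a)|\le\sqrt2b$, so the source reaches $v(x_a)$. Since $A$ is connected, all nodes that made a
request are reached. Each other node lies either in $U$, and hence in a cell of $A$, or in a disk $B(c,r)\in\C$, which $v(c)$
covers. So the assignment is feasible.

Its cost is at most
\[
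4l^2+\sum_{a\in A}(2\xi(x_a)+4l)^2+\sum_{B(c,r)\in\C}(r+\xi(c)+l)^2 .
\]
By \eqref{identity} and \eqref{sizes}, this is at most $n/\pi+O(\Delta+Y_1+Y_2+Y_3)$, where
\[
Y_1=\sum_{B(c,r)\in\C}r\,\xi(c),\qquad Y_2=\sum_{B(c,r)\in\C}\xi(c)^2,\qquad Y_3=\sum_{a\in A}\xi(x_a)^2 .
\]
Lemma~\ref{variance} applies to each of these sums. Using \eqref{sizes}, $pl^2\ge1/2$, $\pi\,\cost(\C)\le4n$ and
$\Delta\le5n$, we find that each has mean $O(\Delta)$ and variance $O(n/p)$. By Chebyshev's inequality and Lemma~\ref{geom},
the probability that one of them exceeds its mean by $\Delta$ is
\[
O\Big(\frac n{p\Delta^2}\Big)=O\Big(\frac1{p\,n^{1/8}\,l^{7/4}}\Big)
=O\big((pn)^{-1/8}(pl^2)^{-7/8}\big)=O\big((pn)^{-1/8}\big).
\]
\eproof

With $\C=\A_l$, the algorithm runs in $O(n\log n)$ time in the real RAM model. Indeed, radii decrease along the Apollonian
recursion, so $\A_l$ is generated in $O(n)$ time. Marking the cells met by each disk and each segment yields $A$ in $O(n)$ time.
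The $O(n)$ nearest nodes are then found with a Voronoi diagram.

For fixed $p$, running the algorithm with $l=1/\sqrt p$ also gives the bound $n/\pi+O(n^{0.653})$ for every smaller minimum range.

\paragraph{Proof of Theorem \ref{main}}
The bounds on $\Phi$ follow from Lemmas~\ref{geom} and~\ref{apollo}.

In case (a), the lower bound for covers, and hence for broadcasting, is Theorem~\ref{cover} with $x=0$. Its failure probability is
small enough because $p\Phi=\Omega((pn)^{9/16})$. In case (b), the lower bound is Theorem~\ref{dense}; values $n<n_0$ are absorbed
in the probability bound.

In both cases $pl^2\ge1/2$. By Fact~\ref{prune}, there is a reduced $l$-family with $\Delta\le18\Phi$. Applying
Theorem~\ref{upper} to it gives the upper bound for broadcasting, and hence for covers.
\eproof

\section{A distributed protocol with few ranges}\label{sec:dist}

As in \cite{CCMRS}, each node knows $n$, the parameters of the protocol and its own grid position. Time is divided into slots, and
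a node stays silent until it has received the message. The message carries the current slot number and the positions of the source
and the sender. The \emph{work} of a protocol is the sum of the squared ranges of all its transmissions, so it is at least
$\opt(S,l)$ when all ranges are at least $l$.

Let $n\ge4$, $8\sqrt{(\ln n)/p}\le l\le N$ and $1\le\nu\le(N/l)^\alpha$. Put $t=N\nu^{-1/\alpha}\ge l$. Each informed node can
compute $\C=\A_t$, the cells of Section~\ref{sec:up}, and the set $A$. Assign each disk of $\C$ to one cell containing its center.
For $a\in A$, let $r_a$ be $3l$ plus the largest radius assigned to $a$, or $3l$ if no disk is assigned to $a$. List $A$ as
$a_1,a_2,\ldots$ in breadth-first order, with $s\in a_1$.

The procedure chooses one transmitter per cell by the silent election used in \cite{CCMRS}.

\medskip\noindent\textbf{Procedure \textsc{pack-broadcast}.}
\begin{itemize}
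\item In the first slot, the source transmits with range $r_{a_1}$.
\item The following slots belong to the grid points interior to $a_2$, then to those interior to $a_3$, and so on, with one slot per
point.
\item An informed node interior to $a_j$, $j\ge2$, transmits in its slot with range $r_{a_j}$, unless it has already heard a sender
interior to $a_j$.
\end{itemize}

\begin{theorem}
With probability at least $1-n^{-3}$, Procedure \textsc{pack-broadcast} informs every node without collisions. It uses $O(\nu)$
distinct ranges, all at least $l$, and at most $n$ slots. Its work is at most
\[
\frac n\pi+O\big(n\,\nu^{\,1-2/\alpha}\big).
\]
\end{theorem}

\begin{proof}
The interior of each cell contains at least $(b-1)^2\ge l^2/16$ grid points. So, with probability at least
$1-ne^{-pl^2/16}\ge1-n^{-3}$, no cell is empty.

A transmission from $a$ covers $a$, its neighbors, and the disks assigned to $a$. By induction on $j$, all nodes of $a_j$ are informed
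before the slots of $a_j$ begin, and exactly one node transmits for $a_j$. The cells of $A$ and the disks of $\C$ cover $Q$, so every
node is informed. No slot has two senders.

By \eqref{identity} and \eqref{sizes}, the work is at most
\[
9l^2\,\#A+\sum_{B(c,r)\in\C}(r+3l)^2\le\frac n\pi+O(\Delta(\A_t)).
\]
Lemma~\ref{apollo} gives $\#\A_t=O(\nu)$ and $\Delta(\A_t)=O(n\nu^{1-2/\alpha})$.
\end{proof}

For fixed $p$, take $l=8\sqrt{(\ln n)/p}$. With $\nu=\log n$, the protocol uses $O(\log n)$ ranges and has work
$n/\pi+O(n/(\log n)^{0.53})$. With the largest admissible $\nu$, its work is $n/\pi+O(n^{0.653})$. Both are asymptotically optimal by
Theorem~\ref{cover}. The protocol of \cite{CCMRS}, whose work is $8n$, has a better bound on completion time and balances the load
among the nodes; we do not improve it in those two respects.

\end{document}
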